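\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\title{Irregular Sasaki-Einstein $5$-manifolds without polyhedral divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of S\"u{\ss}. Sasaki-Einstein structures on rational homology $5$-spheres are quasi-regular, whereas connected sums of $S^2\times S^3$ carry families of non-toric irregular ones. Our construction works for any number of summands.
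\end{abstract}
\maketitle

\section{Introduction}
A Sasaki-Einstein structure is \emph{quasi-regular} if the closure of its Reeb flow is a circle, and \emph{irregular} if this closure is a torus of higher dimension. The first irregular examples were found in \cite{GMSW}. They are toric, as are the many further ones provided by \cite{FOW}. Sparks \cite{Sp1,Sp2} asked whether irregular structures in dimension $5$ can be non-toric and whether they can move in families. Collins and Sz\'ekelyhidi \cite{CS} asked whether they exist on $S^5$. All three questions were settled by S\"u{\ss} \cite{Su}. We reprove his results in the following form.
\begin{itemize}
\item Every Sasaki-Einstein structure on a rational homology $5$-sphere is quasi-regular (Theorem~\ref{thm:spheres}).
\item For every $k\ge1$ the connected sum $k(S^2\times S^3)$ carries non-toric irregular Sasaki-Einstein structures with $k-1$ complex moduli (Theorem~\ref{thm:family}).
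\end{itemize}
The construction in \cite{Su} gives the second statement for odd $k\ne3$.

The proofs in \cite{Su} use the theory of polyhedral divisors \cite{AH}, including its descriptions of singularities, class groups, fundamental groups and degenerations. The later paper \cite{HHS} uses a related combinatorial language. We need neither. We do keep the general theorem of \cite{CS} on K-stability, Flenner's theorem on class groups and Smale's classification of $5$-manifolds.

For the first result we read off the volume from a finite map to $\CC^3$. The criterion for isolated singularities is replaced by the fact that commuting reflections are simultaneously diagonalisable. For the second we divide a single hypersurface $uv=f(x,y)$ in $\CC^5$ by $\CC^*$, taking one of the weights to be a prime $b$. The Reeb field is then determined by the equation
\[\rho(\rho-1)=2a/b,\qquad a=b-6k.\]
It is irregular since $b$ is prime, and the cone is K-stable since $2a<b$. Bertrand's postulate provides $b$, and no value of $k$ has to be checked separately.

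Several ideas are taken from earlier work. The case distinction in Section~\ref{sec:spheres}, and the observation that one factor of the volume is the canonical weight, are from \cite{Su}. Our count of invariant divisors and our way of recognising a toric variety are direct versions of facts from \cite{PS} and \cite[Sec.~11]{AH}. The examples are variants of those in \cite{Su}, suggested by the closing remark of that paper on Cox rings; see Remark~\ref{rem:compare}. Degenerations in complexity one were classified in \cite{IS}, and this was applied to hypersurfaces $uv=f(x,y)$ in $\CC^4$ in \cite{CS}. We prove directly the little we need of this.

Section~\ref{sec:kstab} recalls K-stability. Sections~\ref{sec:spheres} and~\ref{sec:family} contain the two proofs and are independent of each other.

\section{Fano cones and their K-stability}
\label{sec:kstab}
Let an algebraic torus $T$, with character lattice $M$ and dual lattice $N$, act effectively on a normal affine threefold $X=\Spec R$. Write $R=\bigoplus_{m\in M}R_m$ and assume $R_0=\CC$. A \emph{Reeb field} is an element $\xi\in N_\RR$ with $m(\xi)>0$ for all non-zero weights $m$ of $R$. If there is one, then $T$ has a unique fixed point $0$, the common zero of the non-constant eigenfunctions in $R$.

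\begin{definition}
The pair $(X,\xi)$ is a \emph{Fano cone} if some multiple $rK_X$, $r>0$, is trivialised by an eigensection of weight $rA$ with $A(\xi)>0$. We call $A\in M_\QQ$ the \emph{canonical weight}. The cone is \emph{isolated} if $X\setminus\{0\}$ is smooth. Then $X\setminus\{0\}\cong L\times\RR$ for a closed $5$-manifold $L$, the \emph{link}.
\end{definition}

Fano cones are log-terminal, so their singularities are rational. Every closed Sasaki-Einstein $5$-manifold is the link of an isolated Fano cone with $A(\xi)=3$, see \cite{vC,CS}. It is quasi-regular if and only if $\xi$ spans a rational ray. The \emph{volume}, and the \emph{Futaki invariant} of $\nu\in N_\RR$, are
\begin{align*}
\vol(\xi)&=\lim_{\varepsilon\to0^+}\varepsilon^3\sum_m e^{-\varepsilon m(\xi)}\dim R_m,\\
\Fut_\xi(X,\nu)&=\frac{3A(\nu)}{A(\xi)}+\frac{d}{d\tau}\Big|_{\tau=0}\log\vol(\xi+\tau\nu).
\end{align*}
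Up to positive factors these are the invariants of \cite{CS}, see \cite[Sec.~2 and 6]{CS} and \cite[Sec.~2.5]{LX}. The Futaki invariant is linear in $\nu$ and vanishes for $\nu=\xi$.

An \emph{equivariant degeneration} is obtained by giving integer weights to a system of $T$-homogeneous generators of $R$. For $g\in R\setminus\{0\}$ let $\nu(g)$ be the largest $p$ such that $g$ is a linear combination of monomials of weight at least $p$ in these generators. This defines a $T$-invariant filtration, and $Y=\Spec\gr R$ is the flat limit of $X$ under the corresponding one-parameter group. Thus our sign convention is that the terms of lowest weight survive. We have $\gr R\cong R$ as $T$-modules. The grading of $\gr R$ gives a $\CC^*$-action on $Y$ commuting with $T$, again denoted by $\nu$.

The degeneration is \emph{special} if $Y$ is normal. Since $Y$ is connected, $\gr R$ is then a domain. Hence $\nu$ is a valuation of $\CC(X)$, and taking initial forms gives a multiplicative map $\ini\colon\CC(X)^*\to\CC(Y)^*$.

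\begin{theorem}[{\cite[Thm.~1.1]{CS}}]
\label{thm:CS}
Let $(X,\xi)$ be an isolated Fano cone, and $T$ any torus of automorphisms with $\xi\in N_\RR$.
\begin{enumerate}
\item Suppose $(X,\xi)$ is \emph{K-stable}, i.e.\ every $T$-equivariant special degeneration has $\Fut_\xi(Y,\nu)\ge0$, with equality only if $(Y,\xi)\cong(X,\xi)$. Then $X$ has a Ricci-flat K\"ahler cone metric with Reeb field $3\xi/A(\xi)$, so its link is Sasaki-Einstein.
\item If such a metric exists, then $\Fut_\xi(X,\nu)=0$ for all $\nu\in N_\RR$.
\end{enumerate}
\end{theorem}

The second part is the volume minimisation of \cite{MSY}.

\section{Quasi-regularity on rational homology $5$-spheres}
\label{sec:spheres}
In this section $(X,\xi)$ is an isolated Fano cone whose link $L$ is Sasaki-Einstein with Reeb field $\xi$. We assume that $X$ is $\QQ$-factorial, which for a cone means that $\Cl(X)$ is torsion. For an isolated rational cone singularity one has $\Cl(X)\cong H^2(L,\ZZ)$ by \cite[Satz~6.1]{Fl}. So the assumption holds if $L$ is a rational homology sphere.

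Every invariant divisor $D$ has a multiple $rD$ which is the divisor of a rational function $g$. As $R^*=\CC^*$, this is an eigenfunction. We call $g$ an \emph{equation} of $D$ and write $r\,w(D)$ for its weight. This defines a linear map
\[w\colon\mathcal D\to M_\QQ\]
on the space $\mathcal D$ of invariant $\QQ$-divisors. It is surjective because $T$ acts effectively. Its kernel is spanned by the divisors of invariant rational functions.

Each non-constant eigenfunction in $R$ vanishes on some invariant prime divisor. Therefore \emph{the intersection of all invariant prime divisors is $\{0\}$}.

\begin{lemma}
\label{lem:finite}
Suppose that effective invariant divisors $D_1,D_2,D_3$ meet exactly in $0$. Then their equations define a finite map $X\to\CC^3$, and $\vol$ is a constant multiple of $1/\bigl(w(D_1)w(D_2)w(D_3)\bigr)$.
\end{lemma}
\begin{proof}
By the graded Nakayama lemma $R$ is a finite module over the polynomial ring $S$ generated by the three equations. It contains a free $M$-graded submodule with torsion quotient, and this quotient does not contribute to the volume. Hence $\vol$ is the rank of $R$ times the volume of $S$.
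\end{proof}

\begin{lemma}
\label{lem:rational}
Suppose that on the hyperplane $\{A=3\}$ the volume is a constant multiple of $\prod m_i^{-e_i}$, where the $m_i$ form a basis of $M_\QQ$ and the $e_i$ are positive integers. Then $\xi$ is rational.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:CS}(2), $\xi$ is a critical point of the volume on this hyperplane. So $\sum e_im_i/m_i(\xi)=\lambda A$ for some $\lambda\in\RR$. Evaluating at $\xi$ gives $3\lambda=\sum e_i$. Comparing coefficients now shows $m_i(\xi)\in\QQ$ for all $i$.
\end{proof}

Let us call an invariant prime divisor a \emph{mirror} if $T$ does not act effectively on it.

\begin{lemma}
\label{lem:mirror}
A point $p\ne0$ lies on at most two mirrors.
\end{lemma}
\begin{proof}
Suppose that it lies on three. Each is fixed pointwise by a non-trivial element of $T$ of finite order. These elements generate a finite abelian group, which acts diagonally in suitable analytic coordinates at the smooth point $p$. The mirrors must then be the three coordinate planes, so $p$ is isolated in their intersection. But this intersection contains the orbit $Tp$, which has positive dimension.
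\end{proof}

\begin{theorem}
\label{thm:spheres}
If an isolated three-dimensional Fano cone is $\QQ$-factorial, then a Sasaki-Einstein structure on its link is quasi-regular. In particular, this holds for every Sasaki-Einstein structure on a rational homology $5$-sphere.
\end{theorem}
\begin{proof}
Choose $T$ of maximal dimension with $\xi\in N_\RR$. If $\dim T=1$ there is nothing to prove. If $\dim T=3$, invariant rational functions are constant and $w$ is an isomorphism. So there are exactly three invariant prime divisors, and Lemmas~\ref{lem:finite} and~\ref{lem:rational} apply.

Let $\dim T=2$. The invariant rational functions form the function field of a smooth projective curve $B$. For $c\in B$ let the \emph{fibre} $F_c\in\mathcal D$ be the pull-back of $c$ under $X\dashrightarrow B$. It is non-zero, as otherwise all regular functions on $B\setminus\{c\}$ would lie in $R_0=\CC$. Distinct fibres have no common component. Hence $w$ induces an injection of $\Pic(B)\otimes\QQ$ into the countable group $M_\QQ$, which forces $B=\PP^1$. Let $t$ be a coordinate on $B$.

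The fibres form a pencil, so a point of the smooth variety $X\setminus\{0\}$ which lies on two fibres lies on all of them. They have a common weight $\varphi=w(F_c)\neq0$, and
\[\mathcal D/\langle F_c\mid c\in\PP^1\rangle\cong M_\QQ/\QQ\varphi\]
is one-dimensional. This leaves two cases.

\smallskip
\emph{Case 1: all fibres are irreducible, and there is exactly one further invariant prime divisor $D$.} A common point of $D,F_0,F_\infty$ lies on all invariant prime divisors, so it is $0$. By Lemma~\ref{lem:finite} the volume is a multiple of $1/(w(D)\varphi^2)$. As $w$ is surjective, $w(D)$ and $\varphi$ form a basis, and Lemma~\ref{lem:rational} applies.

\smallskip
\emph{Case 2: every invariant prime divisor lies in a fibre; one fibre, say $F_0$, has two components $D,D'$, and the others are irreducible.} Now $D,D',F_\infty$ meet only in $0$, and the volume is a multiple of $1/(w(D)w(D')\varphi)$. The weight $\varphi$ is a positive combination of $w(D)$ and $w(D')$, so these two form a basis. If $A$ is proportional to $\varphi$, then $\varphi$ is constant on $\{A=3\}$ and Lemma~\ref{lem:rational} applies again. We assume that it is not, and show that $T$ is not maximal.

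Let $G\cong\CC^*$ be the subtorus annihilated by $\varphi$. The set $D\cap D'$ contains $0$ and is cut out by two equations, so it contains a point $q\ne0$. The image of $q$ under the finite map of Lemma~\ref{lem:finite} is fixed by $G$, and hence so is $q$. Consider the three weights of $G$ on the cotangent space at $q$. One is zero, because $G$ fixes $Tq$ pointwise. One is positive and one is negative, because the equations of $D$ and $D'$ vanish at $q$ and have $G$-weights of opposite signs. Their sum is $A|_G\ne0$. So one of them has absolute value $e\ge2$, and the $e$-th roots of unity in $G$ fix a surface through $q$ pointwise. This surface is a mirror. Since $q\notin F_\infty$, the only fibre through $q$ is $F_0$. So the mirror is $D$ or $D'$, say $D$.

The set $D\cap F_\infty$ also contains a point $p\ne0$, and $p$ lies on all fibres. By Lemma~\ref{lem:mirror} at most one fibre other than $F_0$ is supported on a mirror. After changing $t$ we may assume that $T$ acts effectively on the support $E_c$ of $F_c$ for all $c\in\CC^*$.

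For such $c$, every $m\in M$ is the weight of a rational eigenfunction of order zero along $E_c$. Eigenfunctions of equal weight differ by a factor in $\CC(t)$. Hence the order of any eigenfunction along $E_c$ is a multiple of the order of $t-c$. Multiplying by powers of the functions $t-c$, we find eigenfunctions $\chi_1,\chi_2$ whose weights form a basis of $M$ and whose divisors are supported on $F_0\cup F_\infty$. Now $\psi(t)\chi_1^i\chi_2^j$ lies in $R$ if and only if $\psi$ has no pole in $\CC^*$ and its orders at $0$ and $\infty$ satisfy lower bounds depending on $i,j$. So $R$ is spanned by Laurent monomials in $t,\chi_1,\chi_2$. The resulting $\ZZ^3$-grading contradicts the maximality of $T$.
\end{proof}

\section{Non-toric irregular families on $k(S^2\times S^3)$}
\label{sec:family}
As in \cite{Su}, a family of Sasaki-Einstein structures is given by an algebraic family of K-stable cones.

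\begin{theorem}
\label{thm:family}
For every $k\ge1$ the manifold $k(S^2\times S^3)$ carries a family of non-toric irregular Sasaki-Einstein structures, parametrised by the $k$-element subsets of $\CC^*$. Two members are isomorphic only if the subsets differ by a scalar factor. In particular, the family has $k-1$ complex moduli.
\end{theorem}

By Bertrand's postulate there is a prime $b$ with $6k<b<12k$. Put $a=b-6k$. Then
\begin{equation}
\label{eq:ab}
0<2a<b,\qquad\text{and each of }2,3,b\text{ is coprime to each of }a,5.
\end{equation}
Give the coordinates $(x,y,v,u,s)$ of $\CC^5$ the degrees $(2,3,b,-a,-5)$. For a non-zero $f\in\CC[x,y]$, homogeneous of degree $6k$, we set
\[W_f=\{uv=f(x,y)\}\subset\CC^5,\qquad X_f=W_f/\!\!/\CC^*=\Spec R_f,\]
where $R_f$ is the part of degree zero in $\CC[W_f]$. Our cones are $X=X_f$ for
\begin{equation}
\label{eq:f}
f=(y^2-c_1x^3)\cdots(y^2-c_kx^3),\qquad c_1,\dots,c_k\in\CC^*\text{ distinct}.
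\end{equation}
Other choices of $f$ will appear as degenerations. For every $f$ the ring $R_f$ has the basis
\begin{equation}
\label{eq:basis}
x^\alpha y^\beta u^iv^js^l,\qquad ij=0,\quad n+bj-ai=5l,\quad\text{where } n:=2\alpha+3\beta
\end{equation}
and all exponents are non-negative.

Substituting $v=f/u$ embeds $R_f$ birationally into $\CC[\Lambda]$, where $\Lambda\cong\ZZ^3$ is the group of Laurent monomials of degree zero in $x,y,u,s$. We describe a homomorphism $\nu\colon\Lambda\to\RR$ by weights $(\nu_x,\nu_y,\nu_u)$ for $x,y,u$, giving $s$ the weight $0$. Put $t=y^2/x^3$, and let $T$ be the two-dimensional torus with $M=\Lambda/t^\ZZ$. Thus
\[N_\RR=\{(2\lambda,3\lambda,\mu)\mid\lambda,\mu\in\RR\}.\]
The monomials \eqref{eq:basis} are eigenfunctions, so $T$ acts on $X_f$. If $f$ is a monomial, then the whole torus $\Spec\CC[\Lambda]$ acts. Consider
\[\xi=(2,3,P-a),\qquad\text{where }P,Q>0\text{ and }P+Q=b.\]
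The monomial \eqref{eq:basis} has $\xi$-weight $(n-ai)+Pi+Qj$. Since $n\ge ai$, this is positive unless the monomial is $1$. So $\xi$ is a Reeb field.

\begin{lemma}
\label{lem:cone}
For every $f$ the pair $(X_f,\xi)$ is a Fano cone with trivial canonical divisor and $A(\nu)=\nu_x+\nu_y$. For $f$ as in \eqref{eq:f} it is isolated.
\end{lemma}
\begin{proof}
The four-dimensional hypersurface $W_f$ is smooth outside the surface $\{u=v=f=0\}$. So it is normal, and hence so is $X_f$. The preimage of $0$ in $W_f$ is $\{x=y=v=0\}\cup\{u=s=f=0\}$, which has codimension two. On its complement $W_f^\circ$ the orbits of $\CC^*$ are closed, and by \eqref{eq:ab} the action is free. Thus
\begin{equation}
\label{eq:bundle}
W_f^\circ\to X_f\setminus\{0\}
\end{equation}
is a principal $\CC^*$-bundle. The residue form $dx\wedge dy\wedge du\wedge ds/u$ trivialises $K_{W_f}$ and has degree $2+3-5=0$. Its contraction with the generator of the $\CC^*$-action descends to a trivialisation of $K_{X_f}$ of weight $\nu_x+\nu_y$. In particular $A(\xi)=5>0$. If $f$ is reduced, then $W_f$ is singular only along the $s$-axis, which misses $W_f^\circ$.
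\end{proof}

Next we compute the volume, which does not depend on $f$. The exponents $(\alpha,\beta,i,j)$ in \eqref{eq:basis} range over
\[\Delta=\{(\alpha,\beta,i,j)\in\RR_{\ge0}^4\mid ij=0,\ n\ge ai\}.\]
This is a union of two three-dimensional cones, and in each of them we get the points of a lattice of index $5$. The sums defining the volume are therefore Riemann sums for
\begin{equation}
\label{eq:integral}
\vol(\xi)=\frac15\int_\Delta e^{-(n-ai)-Pi-Qj}.
\end{equation}
The measure $d\alpha\,d\beta$ pushes forward to $n\,dn/6$. So $\vol(\xi)=I_1/30$, where
\[I_r=\int_0^\infty\!\!\int_0^\infty n^re^{-n-Qj}\,dn\,dj+\int_0^\infty\!\!\int_{ai}^\infty n^re^{-(n-ai)-Pi}\,dn\,di.\]
We shall need the two values
\begin{equation}
\label{eq:I}
I_1=\frac1Q+\frac1P+\frac a{P^2},\qquad I_2=2I_1+\frac{2a^2}{P^3}.
\end{equation}
Put $\rho=P/Q$. The derivative of $I_1$ with respect to $P$, for $Q=b-P$, vanishes if and only if
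\begin{equation}
\label{eq:crit}
\rho^2-1=2a/P.
\end{equation}
Since $P=b\rho/(\rho+1)$, this is equivalent to
\begin{equation}
\label{eq:rho}
\rho(\rho-1)=2a/b.
\end{equation}
From now on let $\xi$ be given by the root $\rho>1$ of \eqref{eq:rho}. Then $\Fut_\xi(X_f,\cdot)$ vanishes on $(0,0,1)$ and on $\xi$, and hence on $N_\RR$, for every $f$.

The number $1/\rho$ is a root of $2az^2+bz-b$, which is an Eisenstein polynomial for the prime $b$. So $\rho$ and $P$ are irrational, and \emph{the ray of $\xi$ is irrational}.

\begin{proposition}
\label{prop:stable}
For $f$ as in \eqref{eq:f} the cone $(X,\xi)$ is K-stable.
\end{proposition}
\begin{proof}
Let $(Y,\nu)$ be a special degeneration and $R=R_f$. The restriction of the valuation $\nu$ to $\CC(t)$ is trivial or a positive multiple of the order at a point $c\in\PP^1$.

We first exclude $c\in\CC^*$. In that case $\ini(t)=c$. Choose $j,l>0$ with $1+bj=5l$ and put $g=x^{-1}yv^js^l\in\CC(X)$. Then $g^2=th$ with $h=xv^{2j}s^{2l}\in R$. So $\ini(g)^2=c\ini(h)$ lies in $\gr R$, and by normality so does $\ini(g)$. Hence some monomial \eqref{eq:basis} has the same $T$-weight as $g$. The $T$-weight records $n+6kj$ and $i-j$, so this monomial has $n=1$. But $2\alpha+3\beta=1$ has no non-negative solution.

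In the remaining cases the value of $\nu$ on a Laurent polynomial in $t$ is the least value on its terms. Every eigenfunction in $R$ is such a polynomial times an element of $\Lambda$. Hence $\gr R$ is the subring of $\CC[\Lambda]$ spanned by the parts of lowest weight of these eigenfunctions, with respect to $\nu|_\Lambda=(\nu_x,\nu_y,\nu_u)$. Let $f_0$ be the part of lowest weight of $f$. Taking lowest parts turns the basis \eqref{eq:basis} of $R_f$ into that of $R_{f_0}$. Comparing dimensions in each $T$-weight gives $Y=X_{f_0}$.

If $\nu(t)=0$, then $Y=X$ and $\nu\in N_\RR$, so the Futaki invariant is zero. Otherwise $f_0$ is a monomial, and modulo $N_\RR$ the vector $\nu$ is a positive multiple of $(1,0,0)$ or of $(0,1,0)$, according to the sign of $\nu(t)$. Let a bar denote the mean over $\Delta$ with respect to the density in \eqref{eq:integral}. On each segment $2\alpha+3\beta=n$ the means of $2\alpha$ and $3\beta$ are both $n/2$. Replacing $\xi$ by $\xi+\tau(1,0,0)$ multiplies the integrand of \eqref{eq:integral} by $e^{-\tau\alpha}$, and similarly for $\beta$. Therefore
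\begin{align*}
\Fut_\xi(Y,(1,0,0))&=\tfrac35-\bar\alpha=\tfrac35-\tfrac14\bar n,\\
\Fut_\xi(Y,(0,1,0))&=\tfrac35-\bar\beta=\tfrac35-\tfrac16\bar n.
\end{align*}
It remains to show $\bar n<12/5$. By \eqref{eq:crit} we have $a/P=(\rho^2-1)/2$, and so $PI_1=\rho+1+a/P=(\rho+1)^2/2$. Now \eqref{eq:I} gives
\[\bar n=\frac{I_2}{I_1}=2+\frac{2(a/P)^2}{PI_1}=2+(\rho-1)^2.\]
By \eqref{eq:ab} and \eqref{eq:rho} we have $\rho(\rho-1)<1<\frac{13}8\cdot\frac58$. Hence $(\rho-1)^2<\frac{25}{64}<\frac25$.
\end{proof}

For the last two lemmas let $f$ be as in \eqref{eq:f} and put $W'=W_f\setminus\{x=y=0\}$. Both $W'$ and $W_f^\circ$ are open subsets of the smooth locus of $W_f$ with complements of complex codimension two. So they have the same divisors, the same $\pi_1$ and the same $\pi_2$. Up to the factor $\CC$ with coordinate $s$, the variety $W'$ is the family of reduced conics $uv=f(x,y)$ over $\CC^2\setminus\{0\}$. A conic is reducible exactly when $f(x,y)=0$.

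\begin{lemma}
\label{lem:topology}
The link $L$ of $X$ is simply connected and $H_2(L,\ZZ)\cong\ZZ^k$.
\end{lemma}
\begin{proof}
In $W'$ the function $u$ vanishes to first order along $k$ disjoint smooth connected hypersurfaces, one for each factor of $f$. Their complement is
\[U\cong(\CC^2\setminus\{0\})\times\CC^*\times\CC\simeq S^3\times S^1.\]
A small loop around any of them generates $\pi_1(U)$. As $\pi_1(U)$ surjects onto $\pi_1(W')$, the latter is trivial. The Thom isomorphism gives $H_2(W',U)\cong\ZZ^k$, so the sequence of the pair reads
\[0\to H_2(W')\to\ZZ^k\to\ZZ\to0.\]
Thus $\pi_2(W')\cong\ZZ^{k-1}$. By the homotopy sequence of \eqref{eq:bundle}, $L$ is simply connected and $H_2(L)=\pi_2(L)$ is an extension of $\pi_1(\CC^*)=\ZZ$ by $\ZZ^{k-1}$.
\end{proof}

\begin{lemma}
\label{lem:moduli}
A $T$-equivariant isomorphism between two of the cones $X$ multiplies $t$ by a scalar which carries one set $\{c_1,\dots,c_k\}$ to the other. Moreover, $T$ is a maximal torus of automorphisms of $X$.
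\end{lemma}
\begin{proof}
Since $\CC(X)^T=\CC(t)$, the isomorphism acts on $t$ by a M\"obius transformation. The fibres of $t$, as divisors, can be read off on $W'$. The fibre over $0$ has multiplicity $2$ and the fibre over $\infty$ has multiplicity $3$. All others are reduced, and they are reducible exactly over $c_1,\dots,c_k$. This proves the first claim. It follows that a torus containing $T$ acts on $t$ through a finite group, hence trivially. So it has no dense orbit and its dimension is two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:cone}, Proposition~\ref{prop:stable} and Theorem~\ref{thm:CS}, the link $L$ has a Sasaki-Einstein structure with Reeb field $3\xi/5$. It is irregular because the ray of $\xi$ is irrational, and non-toric by Lemma~\ref{lem:moduli}. Since $K_X$ is trivial, $L$ is spin. By \cite{Sm} a closed simply connected spin $5$-manifold with $H_2\cong\ZZ^k$ is diffeomorphic to $k(S^2\times S^3)$, and by Lemma~\ref{lem:topology} this applies to $L$.

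An isomorphism between two of these structures gives a biholomorphism of the cones which preserves $\xi$. The flow of $\xi$ is dense in the maximal compact subgroup of $T$. So the map preserves the weight spaces $R_m$, and is therefore algebraic and $T$-equivariant. Lemma~\ref{lem:moduli} completes the proof.
\end{proof}

\begin{remark}
\label{rem:compare}
The cones of \cite{Su} have a presentation of the same kind. In the Cox ring given at the end of that paper, put $u=\prod T_i$ and $v=\prod\bar T_i$. One obtains a hypersurface $uv=f(x,y)$ with degrees $(3,5,15k+4,-4,-8)$ in place of $(2,3,b,-a,-5)$. This explains the two restrictions on $k$ there. The degrees $15k+4$ and $8$ are coprime only for odd $k$. For $k=3$, equation \eqref{eq:rho} becomes $\rho(\rho-1)=8/49$, which has the rational root $8/7$.
\end{remark}

\begin{thebibliography}{GMSW}
\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).
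\bibitem[CS]{CS} T.~Collins and G.~Sz\'ekelyhidi, \emph{Sasaki-Einstein metrics and K-stability}, Geom. Topol. 23 (2019), arXiv:1512.07213.
\bibitem[Fl]{Fl} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. 328 (1981).
\bibitem[FOW]{FOW} A.~Futaki, H.~Ono and G.~Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009).
\bibitem[GMSW]{GMSW} J.~Gauntlett, D.~Martelli, J.~Sparks and D.~Waldram, \emph{Sasaki-Einstein metrics on $S^2\times S^3$}, Adv. Theor. Math. Phys. 8 (2004).
\bibitem[HHS]{HHS} D.~H\"attig, J.~Hausen and H.~S\"u{\ss}, \emph{Log del Pezzo $\CC^*$-surfaces, K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and Sasaki-Einstein metrics}, arXiv:2306.03796.
\bibitem[IS]{IS} N.~Ilten and H.~S\"u{\ss}, \emph{K-stability for Fano manifolds with torus action of complexity $1$}, Duke Math. J. 166 (2017).
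\bibitem[LX]{LX} C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018).
\bibitem[MSY]{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{Sasaki-Einstein manifolds and volume minimisation}, Comm. Math. Phys. 280 (2008).
\bibitem[PS]{PS} L.~Petersen and H.~S\"u{\ss}, \emph{Torus invariant divisors}, Israel J. Math. 182 (2011).
\bibitem[Sm]{Sm} S.~Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. 75 (1962).
\bibitem[Sp1]{Sp1} J.~Sparks, \emph{New results in Sasaki-Einstein geometry}, arXiv:math/0701518.
\bibitem[Sp2]{Sp2} J.~Sparks, \emph{Sasaki-Einstein manifolds}, Surv. Differ. Geom. 16 (2011).
\bibitem[S\"u]{Su} H.~S\"u{\ss}, \emph{On irregular Sasaki-Einstein metrics in dimension $5$}, arXiv:1806.00285.
\bibitem[vC]{vC} C.~van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011).
\end{thebibliography}
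\end{document}
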